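\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\bb{P}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Qbar}{\ol{\bb{Q}}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Intersections via alterations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every variety over a perfect field has a stratification for which any number of algebraic cycles, of any dimensions, can be intersected once their perversities add up to at most the top perversity. The product is computed on a resolution or an alteration, and for fine stratifications it does not depend on this choice. It takes values in the weak perverse Chow group of top perversity. It is integral in characteristic zero, and in general only the characteristic has to be inverted. We also show that perversities do not add, which answers a question of Friedlander and Ross. There is a normal projective complex sevenfold on which, for every Whitney stratification, some product of cycles of perversities $\ol p$ and $\ol q$ is not rationally equivalent to any cycle of perversity $\ol p+\ol q$.
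\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two cycles on a singular space can be intersected if, taken together, they do not meet the singularities too badly. Goresky and MacPherson \cite{GM} measure the excess incidence of a chain with the strata by a perversity. They show that classes of perversities $\ol p$ and $\ol q$ have a product of perversity $\ol p+\ol q$, as long as this sum is at most the top perversity $\ol t$. Their construction moves chains into general position inside each stratum, and no such move is available for algebraic cycles.

Friedlander and Ross \cite{FR} attached perverse Chow groups $A_{r,\ol p}(X)$ to a stratified variety $X$ of dimension $d$. They raised the problem of constructing a pairing
\begin{equation}\label{hope}
A_{r,\ol p}(X)\otimes A_{s,\ol q}(X)\to A_{r+s-d,\,\ol p+\ol q}(X).
\end{equation}
Ross \cite{Ross} proposed the formula $\pi_*(\wt\alpha\cdot\wt\beta)$, in which proper transforms are multiplied on a resolution $\pi:\wt X\to X$. For suitable resolutions and stratifications he proved that it gives a pairing with values in $A_{r+s-d}(X)$ in three cases. These are the case where one factor is a divisor and the case of $2$-cycles on a quasi-projective fourfold, both with rational coefficients, and the case $\dim X_{sing}=1$. His pairings are defined on certain quotients $A^w_{r,\ol p}(X)$ of the perverse Chow groups. He observed that independence of the resolution would follow from the strong factorization conjecture, and he asked whether the formula can be refined to a pairing \eqref{hope} when $\ol p+\ol q<\ol t$ \cite[\S 7]{Ross}.

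Our first result is Theorem \ref{main}. Let $X$ be a variety over a perfect field. Put $\Lambda=\bb Z$ in characteristic zero and $\Lambda=\bb Z[1/\ell]$ in characteristic $\ell>0$. For every sufficiently fine stratification we construct products
$$A^w_{r_1,\ol p^1}(X)\otimes\cdots\otimes A^w_{r_n,\ol p^n}(X)\to A^w_{r,\ol t}(X)_\Lambda,\qquad r=\sum r_j-(n-1)d,$$
whenever $\ol p^1+\cdots+\ol p^n\le\ol t$. They have the following features.
\begin{itemize}
\item One stratification serves for all $n$ and all $r_j$, and the singularities of $X$ are arbitrary.
\item No resolution is required, so the result is unconditional in positive characteristic. When a resolution exists, the product is given by Ross's formula.
\item The target refines $A_r(X)_\Lambda$. For $\ol p+\ol q=\ol t$ we obtain \eqref{hope} for the groups $A^w$ with coefficients in $\Lambda$.
\item Any two resolutions or alterations give the same product once the stratification is fine enough.
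\end{itemize}
The cost is that our stratifications are less explicit than those of \cite{Ross}, and in his three cases they may be finer.

Our second result, Theorem \ref{counter}, is that the refinement for smaller perversities does not exist. We construct a normal projective complex sevenfold with the following property. For every Whitney stratification, and every refinement of one, there are properly intersecting cycles of perversities $\ol p,\ol q$, with $\ol p+\ol q<\ol t$, whose intersection is not rationally equivalent to any $\bb Q$-cycle of perversity $\ol p+\ol q$. So \eqref{hope} cannot be rescued by refining the stratification, by allowing denominators, or by using another refinement of rational equivalence.

As in \cite{Ross}, the main point in the first result is to show that error terms supported over the strata contribute nothing. We do not move them. Suppose an error term lives on a smooth variety $Y$ lying over a stratum $W$. The perversity conditions say that, inside $W$, the supports have an intersection of expected dimension less than $r$. If $Y\to W$ is log smooth, a dimension count on normal cones shows that the intersection with the \emph{logarithmic} diagonal of $Y$ is contracted in $X$. The ordinary and logarithmic intersections differ by terms on the boundary of $Y$, and these are handled by induction. The use of logarithmic diagonals together with alterations is borrowed from Kato and Saito \cite{KS}. The log smooth models are due to Temkin \cite{Tem}, who builds on work of de Jong, Gabber, Abramovich--Karu \cite{AK} and Illusie--Temkin \cite{IT}. The counterexample uses graphs of isogenies in special fibers, in the manner of Schoen \cite{Sch}, and detects them by Mumford's method of $2$-forms \cite{Mum}.

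Definitions and quoted results are collected in \S\ref{sec:cycles}. We study logarithmic diagonals in \S\ref{sec:log}, prove the vanishing of error terms in \S\ref{sec:vanish}, and construct the product in \S\ref{sec:product}. The counterexample occupies \S\ref{sec:counter}, and \S\ref{sec:further} lists what we leave open.

\medskip
\textbf{Conventions.} The ground field $k$ is perfect and $\Lambda$ is as above. Schemes are separated and of finite type over $k$. Varieties are integral, subvarieties are closed, and $\dim\emptyset=-\infty$.

\section{Cycles, equivalence relations, and alterations}\label{sec:cycles}

We follow the definitions of \cite[\S 2]{Ross}. Let $X$ be a variety of dimension $d$. A \emph{stratification} is a chain of closed sets $X\supset X^1\supseteq\cdots\supseteq X^d$ with $\codim X^i\ge i$. One \emph{refines} it by enlarging the sets $X^i$, so finitely many stratifications have a common refinement. A \emph{perversity} is a sequence $\ol p=(p_1,\dots,p_d)$ with $p_1=0$ and $p_{i+1}-p_i\in\{0,1\}$. The top perversity is $t_i=i-1$. The group $Z_{r,\ol p}(X)$ of $r$-cycles \emph{of perversity $\ol p$} is defined by the conditions
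$$\dim(|\alpha|\cap X^i)\le r-i+p_i\qquad(1\le i\le d).$$
In particular a cycle has perversity $\ol t$ exactly when none of its components lies in $X^1$.

Let $\mc V\subset X\times\PP^1$ be an $(r+1)$-dimensional subvariety dominating $\PP^1$, whose fibers $[\mc V_0]$ and $[\mc V_\infty]$ both have perversity $\ol p$. The group $A^w_{r,\ol p}(X)$ is the quotient of $Z_{r,\ol p}(X)$ by all such differences $[\mc V_0]-[\mc V_\infty]$. (Ross uses only graphs of rational functions on subvarieties of $X$. Taking norms shows that this gives the same relation.) The group $A_{r,\ol p}(X)$ is defined using effective families over $\bb A^1$ all of whose fibers have perversity $\ol p$. It surjects onto $A^w_{r,\ol p}(X)$.

\medskip
\textbf{Supports.} For a morphism $h:M'\to M$ of smooth schemes and a closed set $T\subseteq M$, we write $h^*:A_*(T)\to A_*(h^{-1}T)$ for the refined pull-back. It is functorial, respects products with supports, satisfies the projection formula, and commutes with proper push-forward in transversal squares; see \cite[Chs.~6, 8]{Ful} or \cite[\S 1.1]{CR}. An \emph{alteration} is a proper, surjective, generically finite morphism of varieties. If $h$ is an alteration of smooth varieties, then $h_*h^*=\deg h$ on $A_*(T)$.

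\begin{definition}
Let $T$ be a scheme proper over $X$. A subvariety of $T$ is \emph{contracted} if its image in $X$ has smaller dimension. We let $\ol A_r(T)$ be the quotient of $A_r(T)_\Lambda$ by the span of the contracted $r$-dimensional subvarieties.
\end{definition}

Push-forward along morphisms over $X$ descends to $\ol A_r$. So does pull-back along an alteration $h$ of smooth varieties over $X$, because $h^*[V]$ is supported on $h^{-1}V$.

\medskip
\textbf{Alterations.} A \emph{$\Lambda$-alteration} is an alteration whose source is smooth and whose degree is a unit in $\Lambda$. In characteristic zero this is just a resolution. We abbreviate ``simple normal crossings'' to snc.

\begin{theorem}[{Temkin \cite[Thms.~1.2.5, 1.2.9]{Tem}}]\label{temkin}
Let $Y$ be a variety.
\begin{enumerate}
\item For every closed $Y_0\subsetneq Y$ there is a projective $\Lambda$-alteration of $Y$ on which the preimage of $Y_0$ is an snc divisor.
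\item For every dominant morphism of varieties $Y\to W$ there are $\Lambda$-alterations $Y'\to Y$ and $B\to W$, snc divisors $D\subset Y'$ and $G\subset B$, and a log smooth morphism $g:(Y',D)\to(B,G)$ lying over $Y\to W$.
\end{enumerate}
\end{theorem}

We use only two properties of a log smooth morphism $g$. We have $g^{-1}(G)\subseteq D$, and the map $g^*\Omega^1_B(\log G)\to\Omega^1_{Y'}(\log D)$ is a locally split injection \cite[Prop.~3.12]{Kato}.

\section{Logarithmic diagonals}\label{sec:log}

Fix $n\ge2$. Let $Y$ be smooth of pure dimension $m$. Let $D=(D_a)_{a\in I}$ be a finite family of smooth divisors such that each $D_J=\bigcap_{a\in J}D_a$ is empty or smooth of pure codimension $|J|$. We put $D_\emptyset=Y$, and we also write $D$ for the union of the family. The divisor $D_a$ carries the family $D^a=(D_{a'}\cap D_a)_{a'\ne a}$.

The following is the $n$-fold version of the log product of \cite[\S 1.1]{KS}. Let $P=P(Y,D)$ be the scheme parametrizing points $(y_1,\dots,y_n)$ of $Y^n$ together with isomorphisms
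$$u_{aj}:y_1^*\mc O(D_a)\to y_j^*\mc O(D_a)\qquad(a\in I,\ 2\le j\le n)$$
that respect the canonical sections. Let $b:P\to Y^n$ be the projection. Taking all $u_{aj}$ to be the identity lifts the diagonal $\delta:Y\to Y^n$ to the \emph{logarithmic diagonal} $\lambda:Y\to P$.

In terms of local equations $x_a$ for the $D_a$, the scheme $P$ is defined by $u_{aj}^{-1}x_a(y_j)=x_a(y_1)$ with $u_{aj}\in\bb G_m$. The map $(y,u)\mapsto(u_a^{-1}x_a(y))_a$ from $Y\times\bb G_m^I$ to $\bb A^I$ is smooth of relative dimension $m$. This description gives the following facts.
\begin{enumerate}
\item[(P1)] The first projection $\pr_1:P\to Y$ is smooth of relative dimension $(n-1)m$. The map $b$ is an isomorphism over $(Y\setminus D)^n$. The rest of $P$ is the union of the smooth divisors $F_a=\pr_1^{-1}(D_a)$.
\item[(P2)] The section $\lambda$ is transversal to $F_a$, and $\lambda^{-1}(F_a)=D_a$. On $F_a$ the isomorphisms $u_{a2},\dots,u_{an}$ are unconstrained. Forgetting them gives a $\bb G_m^{n-1}$-torsor $q_a:F_a\to P(D_a,D^a)$, and $q_a\circ\lambda|_{D_a}$ is the logarithmic diagonal $\lambda_a$ of $D_a$.
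\item[(P3)] The conormal bundle of $\lambda$ is $\Omega^1_Y(\log D)^{\oplus(n-1)}$. In the $j$-th summand, the class of $\varphi(y_j)-\varphi(y_1)$ corresponds to $d\varphi$ and the class of $u_{aj}-1$ corresponds to $dx_a/x_a$.
\end{enumerate}
A morphism $g:(Y,D)\to(B,G)$ with $g^*G_c=\sum_a e_{ac}D_a$ induces a morphism $P(Y,D)\to P(B,G)$, by means of the isomorphisms $\bigotimes_a u_{aj}^{\otimes e_{ac}}$. It is compatible with the logarithmic diagonals. On their conormal bundles it induces the pull-back of logarithmic forms, as one checks on the dense open set $Y\setminus D$.

\begin{notation}
Suppose that $Y$ is proper over $X$, and let $Z\subseteq X^n$ be closed. For a scheme $M$ over $X^n$ we write $M_Z$ for the preimage of $Z$. We regard $Y$ as a scheme over $X^n$ through $\delta$. We let $I_r(Y,Z)$ be the image of
$$\delta^*:A_{r+(n-1)m}\big((Y^n)_Z\big)_\Lambda\to\ol A_r(Y_Z).$$
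It is the sum of the corresponding groups for the connected components of $Y$.
\end{notation}

\begin{lemma}\label{boundary}
Let $z$ be a cycle of dimension $r+(n-1)m$ on $P_Z$. Then $\lambda^*z\in\ol A_r(Y_Z)$ lies in the sum of the push-forwards of the groups $I_r(D_J,Z)$ for $J\subseteq I$. If $z$ is supported on $\bigcup_aF_a$, only nonempty $J$ are needed.
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $I$ is empty then $\lambda=\delta$.

Suppose first that $z$ is supported on $F_a$. A $\bb G_m^{n-1}$-torsor is open in a vector bundle, so flat pull-back along it is surjective on Chow groups \cite[Props.~1.8, 1.9]{Ful}. Hence $z=q_a^*w$ in $A_*((F_a)_Z)$ for some cycle $w$ on $P(D_a,D^a)_Z$. By (P2), $\lambda^*z$ is the push-forward of $\lambda_a^*w$. The induction hypothesis for $(D_a,D^a)$ now gives the second assertion.

In general, restrict $z$ to $(Y\setminus D)^n$ and take the closure $z'$ in $(Y^n)_Z$. By (P1) and the localization sequence, $z-b^*z'$ is represented by a cycle on $P_Z\cap\bigcup_aF_a$. Since $\lambda^*b^*z'=\delta^*z'$, the first assertion follows from the second.
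\end{proof}

The next lemma takes the place of a moving argument.

\begin{lemma}\label{count}
Let $g:(Y,D)\to(B,G)$ be a log smooth morphism over $X$ between smooth varieties with snc divisors, with $Y$ proper over $X$. Let $V\subseteq P(Y,D)_Z$ be a subvariety of dimension $r+(n-1)m$, and let $R$ be the closure of its image in $P(B,G)$. If $\dim R<r+(n-1)\dim B$, then $\lambda^*[V]=0$ in $\ol A_r(Y_Z)$.
\end{lemma}

\begin{proof}
We begin with a remark on Chern classes. For a morphism $M'\to M$, let $K(M'/M)\subseteq A_*(M')$ be generated by the subvarieties whose image in $M$ has smaller dimension. This subgroup is preserved by the first Chern class of a line bundle coming from $M$. Indeed, if we compute with a rational section on the closure of the image of a subvariety, then the dimension of the image drops by at least one. The subgroups $K$ are also preserved by pull-back and push-forward along projective bundles coming from $M$. Hence $K(M'/M)$ is preserved by the Segre classes, and so by the Chern classes, of every vector bundle coming from $M$ \cite[\S\S 3.1, 3.2]{Ful}.

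Now let $B_1\subseteq B$ be the preimage of $R$ under the logarithmic diagonal of $B$, and put $Y_1=g^{-1}(B_1)$. Since $R$ lies over $Z$, we have $Y_1\subseteq Y_Z$. Let $N_Y$ and $N_B$ be the normal bundles of the two logarithmic diagonals, restricted to $Y_1$ and $B_1$. The rank of $N_B$ is $c=(n-1)\dim B$. By (P3) and log smoothness, $\phi:N_Y\to g^*N_B$ is a surjection of vector bundles.

Let $C_V\subseteq N_Y$ and $C_R\subseteq N_B$ be the normal cones of $V$ and $R$ along their intersections with the logarithmic diagonals. Then $\lambda^*[V]$ is the intersection of $[C_V]$ with the zero section. By functoriality of normal cones, $C_V\subseteq\phi^{-1}(Y_1\times_{B_1}C_R)$. As $\phi$ is an affine bundle, $[C_V]$ is rationally equivalent there to $\phi^*\zeta$ for an $(r+c)$-cycle $\zeta$ on $Y_1\times_{B_1}C_R$ \cite[Prop.~1.9]{Ful}. Thus $\lambda^*[V]$ is the intersection of $\zeta$ with the zero section of $g^*N_B$.

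Put $M=\PP(N_B\oplus1)$ and $M'=Y_1\times_{B_1}M$. Let $q:M'\to Y_1$ be the projection and let $Q$ be the universal quotient bundle on $M$. By \cite[Prop.~3.3]{Ful},
$$\lambda^*[V]=q_*\big(c_c(Q)\cap\ol\zeta\big),$$
where $\ol\zeta$ is the closure of $\zeta$. The image of $|\ol\zeta|$ in $M$ has dimension at most $\dim C_R\le\dim R<r+c$, so $\ol\zeta\in K(M'/M)$. By the first paragraph $\lambda^*[V]\in K(Y_1/B_1)$. It is therefore a combination of contracted subvarieties.
\end{proof}

\section{Vanishing of error terms}\label{sec:vanish}

We say that a closed set $Z\subseteq X^n$ is \emph{$r$-small} along a subvariety $W\subseteq X$ if
$$\dim(Z\cap W^n)<r+(n-1)\dim W.$$
This means that the intersection of $Z\cap W^n$ with the diagonal of $W^n$ has expected dimension less than $r$.

\begin{theorem}\label{vanishing}
Let $f:Y\to X$ be a proper morphism from a smooth variety of dimension $m$, and let $Y_0\subseteq Y$ be closed. There is a finite set $\mc W(Y,Y_0)$ of subvarieties of $f(Y_0)$ with the following property, for all $n\ge2$ and all $r$. Suppose $Z\subseteq X^n$ is $r$-small along every member of $\mc W(Y,Y_0)$. Then
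$$\delta^*z=0\quad\text{in }\ol A_r(Y_Z)$$
for every cycle $z$ of dimension $r+(n-1)m$ on $(Y^n)_Z\cap\bigcup_j\pr_j^{-1}(Y_0)$.
\end{theorem}

For $Y_0=Y$ the conclusion says that $I_r(Y,Z)=0$.

\begin{proof}
We may replace $(Y,Y_0)$ by $(Y',h^{-1}Y_0)$ for any $\Lambda$-alteration $h:Y'\to Y$. Indeed, if $\delta'$ is the diagonal of $Y'$, then
$$h_*\delta'^*(h^n)^*z=h_*h^*\delta^*z=(\deg h)\,\delta^*z.$$
We argue by induction on $m$, and we may assume that $z=[V]$ for a subvariety $V$.

First suppose $Y_0\ne Y$. By Theorem \ref{temkin}(1) we may assume that $Y_0$ is an snc divisor, possibly empty, with components $D_a$. Put $\mc W(Y,Y_0)=\bigcup_a\mc W(D_a,D_a)$. The variety $V$ lies in some $H=\pr_j^{-1}(D_a)$. The diagonal is transversal to $H$, and $\delta^{-1}(H)=D_a$. So $\delta^*[V]$ is the push-forward of the pull-back of $[V]$ along $D_a\to H$. This morphism factors as $D_a\to D_a^n\to H$. Hence the pull-back lies in $I_r(D_a,Z)$, which vanishes by induction.

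Now suppose $Y_0=Y$, and put $W=f(Y)$. By Theorem \ref{temkin}(2) we may assume that $f$ factors through a log smooth morphism $g:(Y,D)\to(B,G)$, where $B\to W$ is an alteration. Let $B^\circ\subseteq B$ be a dense open set which is quasi-finite over $W$, and put $T=D\cup g^{-1}(B\setminus B^\circ)$. Since $g$ is dominant, $T\ne Y$. We let $\mc W(Y,Y)$ consist of
\begin{itemize}
\item the variety $W$;
\item the members of $\mc W(Y,T)$, given by the case just treated; and
\item the members of $\mc W(D',D')$, for each component $D'$ of each $D_J$ with $J\ne\emptyset$.
\end{itemize}

If $V\subseteq\bigcup_j\pr_j^{-1}(T)$, the first case applies. Otherwise $V$ meets $(Y\setminus T)^n$. Let $V'\subseteq P(Y,D)_Z$ be its proper transform. The class $b^*[V]-[V']$ is represented by a cycle on $P(Y,D)_Z\cap\bigcup_aF_a$. By induction $I_r(D_J,Z)=0$ for $J\ne\emptyset$, so Lemma \ref{boundary} gives
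$$\delta^*[V]=\lambda^*b^*[V]=\lambda^*[V']\quad\text{in }\ol A_r(Y_Z).$$
Let $R$ be the closure of the image of $V'$ in $P(B,G)$. Its generic point lies in the open set $(B^\circ\setminus G)^n$, which is quasi-finite over $W^n$. Therefore
$$\dim R\le\dim(Z\cap W^n)<r+(n-1)\dim B,$$
and $\lambda^*[V']=0$ by Lemma \ref{count}.
\end{proof}

\section{Intersections in arbitrary dimension and characteristic}\label{sec:product}

Let $f:Y\to X$ be an alteration with $Y$ smooth, for the moment of any degree. Let $U\subseteq X$ be the largest smooth open set over which $f$ is finite. Then $f$ is flat over $U$. Put $Y_0=f^{-1}(X\setminus U)$.

\medskip
\textbf{The stratification.} Choose a set $\mc W(Y,Y_0)$ as in Theorem \ref{vanishing}. Its members have positive codimension in $X$. We call a stratification \emph{adapted to $f$} if
$$X\setminus U\subseteq X^1\qquad\text{and}\qquad W\subseteq X^{\codim W}\ \text{ for all }W\in\mc W(Y,Y_0).$$
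Every stratification has an adapted refinement, and every refinement of an adapted stratification is adapted.

A \emph{lift} of an $r$-cycle $\alpha$ on $X$ is a class in $A_r(f^{-1}|\alpha|)$ that restricts over $U$ to the flat pull-back of $\alpha|_U$. The closure $\alpha^Y$ of this flat pull-back is a lift, and it is additive in $\alpha$. If $f$ is a resolution and no component of $\alpha$ lies in $X\setminus U$, then $\alpha^Y$ is the proper transform.

In the rest of this section we take $n\ge2$ and
\begin{equation}\label{data}
\alpha_j\in Z_{r_j,\ol p^j}(X)\quad(1\le j\le n),\qquad\sum_j\ol p^j\le\ol t,\qquad r=\sum_jr_j-(n-1)d.
\end{equation}
The sum of the $\ol p^j$ need not itself be a perversity.

\begin{proposition}\label{lifts}
Suppose the stratification is adapted to $f$, and let $a_j$ be a lift of $\alpha_j$. Then the class of $a_1\cdots a_n$ in $\ol A_r\big(f^{-1}(\bigcap_j|\alpha_j|)\big)$ does not depend on the lifts.
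\end{proposition}

\begin{proof}
Put $Z=|\alpha_1|\times\cdots\times|\alpha_n|$, so that $Y_Z=f^{-1}(\bigcap_j|\alpha_j|)$. If $W\in\mc W(Y,Y_0)$ has codimension $i$, then $W\subseteq X^i$ and
$$\dim(Z\cap W^n)\le\sum_j(r_j-i+p^j_i)\le r+(n-1)(d-i)-1.$$
So $Z$ is $r$-small along $W$. Two lifts of $\alpha_j$ differ by a class supported on $Y_0\cap f^{-1}|\alpha_j|$. Changing $a_j$ therefore changes $a_1\times\cdots\times a_n$ by a cycle on $(Y^n)_Z\cap\pr_j^{-1}(Y_0)$. By Theorem \ref{vanishing}, $\delta^*$ kills this cycle.
\end{proof}

Next we refine the push-forward from $Y$ to $X$. Call a cycle on $Y$ \emph{good} if none of its components lies in $f^{-1}(X^1)$.

\begin{lemma}\label{sharp}
There is a unique $\Lambda$-linear map $f_\sharp:\ol A_r(Y)\to A^w_{r,\ol t}(X)_\Lambda$ that sends each good cycle $\xi$ to the class of the cycle $f_*\xi$. It lifts $f_*:\ol A_r(Y)\to A_r(X)_\Lambda$, and $(fh)_\sharp=f_\sharp h_*$ for every alteration $h:Y'\to Y$ with $Y'$ smooth.
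\end{lemma}

\begin{proof}
Put $T=f^{-1}(X^1)$ and let $V\subseteq T$ be an $r$-dimensional subvariety. There is an $(r+1)$-dimensional subvariety $V'\not\subseteq T$ that contains $V$ and is regular at its generic point. To find it, repeatedly divide the regular local ring $\mc O_{Y,V}$ by a regular parameter that does not divide a given nonzero function vanishing on $T$. Such a parameter exists as long as the dimension is at least two, since the parameters $x_1+x_2^N$ are pairwise non-associate.

By the Chinese remainder theorem, some rational function on $V'$ is a uniformizer along $V$ and a unit at the generic points of the other $r$-dimensional components of $V'\cap T$. Its graph $\mc V$ satisfies
\begin{equation}\label{move}
[\mc V_0]-[V]\ \text{ and }\ [\mc V_\infty]\ \text{ are good.}
\end{equation}
Hence good cycles generate $A_r(Y)$. This proves uniqueness, and it reduces the last two assertions to the case of good cycles, where they are clear.

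For existence, suppose first that $Y$ is quasi-projective. We use Chow's moving lemma for Bloch's cycle complex \cite[Thm.~1.10]{KL}, allowing excess $\codim C-1$ along each component $C$ of $T$. In degree zero it says that $A_r(Y)$ is the group of good cycles modulo the differences $[\mc V_0]-[\mc V_\infty]$, where $\mc V\subset Y\times\PP^1$ is a subvariety for which both fibers are good. Such a relation pushes forward to zero or to a multiple of a defining relation of $A^w_{r,\ol t}(X)$. We obtain a map $A_r(Y)\to A^w_{r,\ol t}(X)$. It kills good contracted subvarieties. If $V\subseteq T$ is contracted, then both fibers of the family \eqref{move} push forward to cycles of perversity $\ol t$. So the good cycle $[\mc V_\infty]-([\mc V_0]-[V])$, which represents $[V]$, also maps to zero.

In general, Chow's lemma and Theorem \ref{temkin}(1) give a $\Lambda$-alteration $h:Y'\to Y$ with $Y'$ quasi-projective. Put $f_\sharp=(\deg h)^{-1}(fh)_\sharp h^*$. If $V$ is good, then $h^*[V]$ is represented by a cycle $\xi$ on $h^{-1}V$ with $h_*\xi=(\deg h)[V]$. Each component of $\xi$ either maps onto $V$, and so is good, or is contracted. Hence $f_\sharp[V]=f_*[V]$.
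\end{proof}

\begin{theorem}\label{main}
Let $X$ be a variety of dimension $d$ over a perfect field, and let $f:Y\to X$ be a $\Lambda$-alteration. Give $X$ any stratification adapted to $f$.
\begin{enumerate}
\item For all $n$, $r_j$ and $\ol p^j$ as in \eqref{data}, the formula
$$\alpha_1\bullet\cdots\bullet\alpha_n=\frac1{\deg f}\,f_\sharp\big(\alpha_1^Y\cdots\alpha_n^Y\big)$$
defines a homomorphism
$$A^w_{r_1,\ol p^1}(X)\otimes\cdots\otimes A^w_{r_n,\ol p^n}(X)\to A^w_{r,\ol t}(X)_\Lambda,$$
compatible with permutations of the factors. If $f$ is a resolution, the image of the product in $A_r(X)_\Lambda$ is $f_*(\wt\alpha_1\cdots\wt\alpha_n)$.
\item Suppose $\bigcap_j|\alpha_j|$ has dimension at most $r$ and meets $X^1$ in dimension less than $r$. Then the product is the class of the closure of the intersection cycle formed on $X\setminus X^1$.
\item Given two $\Lambda$-alterations of $X$, there is a stratification such that, for it and for all its refinements, they define the same products.
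\end{enumerate}
\end{theorem}

\begin{proof}
(1) The formula is multilinear and symmetric in the cycles. So it suffices to consider a defining relation $[\mc V_0]-[\mc V_\infty]$ in the first factor. If $\mc V$ lies over $X\setminus U$, both fibers are empty, because $p^1_1=0$. Otherwise let $\mc V^Y$ be the closure in $Y\times\PP^1$ of the flat pull-back of $\mc V|_{U\times\PP^1}$. All its components dominate $\PP^1$. Its fiber over $0$ is supported on $f^{-1}|\mc V_0|$ and is a lift of $[\mc V_0]$, and likewise over $\infty$. These two lifts are rationally equivalent on $Y$. By Proposition \ref{lifts} we may use them in place of $[\mc V_0]^Y$ and $[\mc V_\infty]^Y$. So the two products agree in $\ol A_r(Y)$. The last assertion follows from Lemma \ref{sharp}.

(2) Represent $\alpha_1^Y\cdots\alpha_n^Y$ by a cycle $\xi$ on $f^{-1}(\bigcap_j|\alpha_j|)$. Each component of $\xi$ is good or contracted, so $f_\sharp\xi$ is the class of the cycle $f_*\xi$. This cycle has no component in $X^1$. On $X\setminus X^1$ it equals $\deg f$ times the intersection cycle, by the projection formula.

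(3) Let $f_i:Y_i\to X$, for $i=1,2$, be the two alterations. For each irreducible component $c$ of $Y_1\times_XY_2$ that dominates $X$, choose a $\Lambda$-alteration $Y_c\to c$. Let $f_c:Y_c\to X$ be the induced map. If $l_c$ is the multiplicity of $c$ in the fiber product, then
$$\sum_cl_c\,[k(c):k(X)]=\deg f_1\cdot\deg f_2.$$
Hence the integers $\deg f_c$ generate the unit ideal of $\Lambda$.

Take a stratification adapted to $f_1$, $f_2$ and all the $f_c$. Let $h:Y_c\to Y_i$ be the projection. Then $h^*\alpha_j^{Y_i}$ is a lift of $\alpha_j$ to $Y_c$. Proposition \ref{lifts}, the projection formula and Lemma \ref{sharp} give
$$(f_c)_\sharp\big(\alpha_1^{Y_c}\cdots\alpha_n^{Y_c}\big)=\frac{\deg f_c}{\deg f_i}\,(f_i)_\sharp\big(\alpha_1^{Y_i}\cdots\alpha_n^{Y_i}\big).$$
The left side does not depend on $i$. So the difference of the two products is killed by every $\deg f_c$, and it vanishes.
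\end{proof}

\begin{remark}
The product also exists for a geometrically reduced variety over an imperfect field. Passing to the perfect closure is a universal homeomorphism. It therefore identifies stratifications and, after tensoring with $\Lambda$, the groups $A^w_{r,\ol p}$.
\end{remark}

\begin{remark}
The target cannot be replaced by $A_{r,\ol t}(X)$, even if the source is changed in the same way. Take $X=\PP^1\times\PP^1$ over $\bb C$, with any stratification such that $X^1\supseteq\{0,\infty\}\times\PP^1$. In a very ample linear system, the members containing a given curve have codimension at least two. So two members of perversity $\ol t$ can be joined to a general member by pencils all of whose members have perversity $\ol t$. It follows that the general fibers $\{a\}\times\PP^1$ all have the same class in $A_{1,\ol t}(X)$. They meet a general curve $\PP^1\times\{b\}$, which has perversity $\ol0$, in the points $(a,b)$. These points have distinct classes in $A_{0,\ol t}(X)$. Indeed, along an effective $\bb A^1$-family of zero-cycles avoiding $X^1$, the norm of the first coordinate is a unit on $\bb A^1$, and hence is constant.
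\end{remark}

\section{Failure of the refinement for small perversities}\label{sec:counter}

In this section $k=\bb C$. An algebraic Whitney stratification with connected strata gives a stratification in our sense: $X^i$ is the union of the strata of codimension at least $i$. Consider the perversities
$$\ol p=(0,0,0,0,1,1,1),\qquad\ol q=(0,0,0,1,1,1,1).$$
Their sum $(0,0,0,1,2,2,2)$ is a perversity smaller than $\ol t$.

\begin{theorem}\label{counter}
There is a normal projective variety $X$ of dimension $7$, with a resolution $\pi:\wt X\to X$, that has the following property. For every stratification refining a Whitney stratification, there are $5$-dimensional subvarieties $\alpha$ and $\beta$, of perversities $\ol p$ and $\ol q$, such that:
\begin{enumerate}
\item $\gamma=\alpha\cap\beta$ is irreducible of dimension $3$, the intersection is generically transversal in the smooth locus of $X$, and $\pi_*(\wt\alpha\cdot\wt\beta)=[\gamma]$;
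\item the class $[\gamma]$ is not in the image of $Z_{3,\ol p+\ol q}(X)_{\bb Q}\to A_3(X)_{\bb Q}$.
\end{enumerate}
\end{theorem}

The variety $X$ will be a family of cones over a surface $S$. The cycles $\alpha$ and $\beta$ meet $S$ in two curves, which cross at a point of a smaller stratum. We show that $\gamma$ cannot be moved so as to meet $S$ in a finite set away from that stratum.

\medskip
\textbf{The variety.} For $m\in\bb C$ with $4+27m^2\ne0$, let $E_m$ be the elliptic curve $y^2=x^3+x+m$, with the differential $dx/y$. Put $E=E_0$. Fix $\tau_1,\tau_2\in\bb C$ algebraically independent over $\Qbar$, and put
$$m_i(s)=s^2-\tau_i^3-\tau_i\qquad(i=1,2).$$
Let $\mc E_i\to\PP^1$ be the relatively minimal elliptic surface with fibers $E_{m_i(s)}$. It has the zero section $o_i$ and the section $\sigma_i(s)=(\tau_i,s)$. Its function field is $\bb C(x,y-s)$, so it is rational and $A_0(\mc E_i)=\bb Z$. The discriminant has four simple zeros on $\bb A^1$ and vanishes to order $8$ at infinity. Let $\Phi_i\subset\PP^1$ consist of these five points; they are the points with singular fibers.

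Put $M_i=\mc E_i\times E$ and $S=\PP^1\times\PP^1$. The general fiber of $M_1\times M_2\to S$ is an abelian fourfold. Let $\Gamma_0\subset S$ be the closure of the irreducible conic $m_1(s_1)=m_2(s_2)$, and put
$$\Phi=(\Phi_1\times\PP^1)\cup(\PP^1\times\Phi_2),\qquad\Gamma=\Gamma_0\cup\Phi.$$
Let $C\subset M_1\times M_2$ be the image of $\Gamma_0$ under the zero section. Blow up $C$ and resolve the singularities of the result, which lie over finitely many points. This gives a smooth projective sixfold $M$ and a morphism $\mu:M\to M_1\times M_2$. The only purpose of this step is to force $\Gamma_0$ into the stratification.

Choose ample divisors $L_i$ on $\mc E_i$, and let $O_i$ be the origin of the $i$-th copy of $E$. We use the same letters for their pull-backs. There is a very ample divisor on $M$ of the form
\begin{equation}\label{ample}
L=N\mu^*(L_1+L_2+O_1+O_2)-F,
\end{equation}
with $N>0$ and $F$ supported over $C$. Let $\wt X=\PP(\mc O\oplus\mc O(L))$, a $\PP^1$-bundle over $M$, and let $\iota:M\to\wt X$ be the section with normal bundle $\mc O(-L)$. Map $\wt X$ to the product of $S$ with the projective cone over $(M,L)$, and let $X$ be the normalization of the image. The resulting morphism $\pi:\wt X\to X$ contracts $\iota(M)$ onto a copy of $S$ via $M\to S$, and it is an isomorphism over $X\setminus S$.

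\begin{lemma}\label{whitney}
Every Whitney stratification of $X$ has $S\subseteq X^5$ and $\Gamma\subseteq X^6$.
\end{lemma}

\begin{proof}
Let $j:X\setminus S\to X$ be the inclusion. By proper base change for $\pi$, the stalk of $R^aj_*\bb Q$ at $s\in S$ is the $a$-th cohomology group of the circle bundle of $\mc O(-L)$ over the fiber $M_s$. Let $\rho_a(s)$ be its dimension. The Gysin sequence gives
$$\rho_1(s)=b_1(M_s),\qquad\rho_2(s)\ge b_2(M_s)-1.$$
By hard Lefschetz, equality holds when $M_s$ is an abelian fourfold. So $(\rho_1,\rho_2)=(8,27)$ at a general point of $S$. At a general point of a component of $\Phi$, one factor of $M_s$ is a singular elliptic fiber, and $\rho_1\le7$. At a general point of $\Gamma_0$, the fiber $M_s$ is an abelian fourfold blown up at a point, with a $\PP^4$ attached along the exceptional divisor. There $b_2(M_s)=29$ and $\rho_2\ge28$.

Since $\rho_1$ would vanish at a smooth point of $X$, the singular locus of $X$ is $S$. The multiplicity of $X$ is constant along Whitney strata \cite{Hir}, so $S$ is a union of strata and $S\subseteq X^5$. By local topological triviality along strata, $\rho_1$ and $\rho_2$ are constant on the stratum $S^\circ$ that is open in $S$. Hence $S^\circ$ misses the general points of each component of $\Gamma$. As $S^\circ$ is open, it misses $\Gamma$, and $\Gamma\subseteq X^6$.
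\end{proof}

\medskip
\textbf{An invariant of $3$-cycles.} Put $\Omega=\Omega^2_{\bb C/\Qbar}$. For a smooth projective complex variety $V$, put $H(V)=H^0(V,\Omega^2_{V/\Qbar})$. Pulling forms back to complex points gives a pairing $\langle\ ,\ \rangle:Z_0(V)\times H(V)\to\Omega$. We use two standard facts, which go back to Mumford \cite{Mum}.
\begin{itemize}
\item The pairing factors through $A_0(V)$.
\item A cycle $w$ of dimension $\dim V$ on $V\times V'$ induces a map $w^*:H(V')\to H(V)$ with $\langle w_*\xi,\eta\rangle=\langle\xi,w^*\eta\rangle$. It takes closed forms to closed forms.
\end{itemize}
They follow by spreading out over a smooth $\Qbar$-variety and using the action of correspondences on Hodge cohomology \cite[\S 3]{CR}. Generically $w^*$ is a combination of pull-backs followed by traces, so it commutes with $d$.

Let $\eta\in H(E\times E)$ be the exterior product of the forms $dx/y$ on the two factors. It is defined over $\Qbar$ and is closed. Let $h_i$ be the $\bb Q$-divisor on $\mc E_i$ obtained from $\sigma_i-o_i$ by adding the multiple of a fiber for which $h_i\cdot L_i=0$ in $A_0(\mc E_i)_{\bb Q}=\bb Q$. With $\pr:M_1\times M_2\to E\times E$ the projection, define
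$$\theta:A_2(M_1\times M_2)_{\bb Q}\to\Omega,\qquad\theta(w)=\big\langle\pr_*(h_1\cdot h_2\cdot w),\eta\big\rangle.$$

We claim that $\theta\mu_*(L\cdot v)=0$ for every $v\in A_3(M)$. Consider the terms of \eqref{ample}. The class $\mu_*(F\cdot v)$ is a $2$-cycle supported on the curve $C$, so it is zero. The terms $L_i$ contribute nothing because $h_i\cdot L_i=0$. The terms $O_i$ give zero-cycles on $0\times E$ or $E\times0$, and these pair to zero with $\eta$. This proves the claim.

Since $\dim S=2$, we have $A_3(X)=A_3(X\setminus S)=A_3(\wt X)/\iota_*A_3(M)$. Moreover $\iota^*\iota_*v=-L\cdot v$. So there is a well-defined homomorphism
$$\Theta:A_3(X)_{\bb Q}\to\Omega,\qquad\Theta(\xi)=\theta(\mu_*\iota^*\wt\xi),$$
where $\wt\xi$ is the proper transform.

For $m_1,m_2\in\Qbar$ with $4+27m_i^2\ne0$, put
$$\varepsilon(m_1,m_2)=\frac{d\tau_1\wedge d\tau_2}{\sqrt{(\tau_1^3+\tau_1+m_1)(\tau_2^3+\tau_2+m_2)}}\in\Omega,$$
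with either sign of the root. The radicands are squarefree and pairwise non-proportional, so they are distinct modulo squares in $\Qbar(\tau_1,\tau_2)$. By Kummer theory, the elements $\varepsilon(m_1,m_2)$ are linearly independent over $\Qbar$.

\begin{lemma}\label{fiber}
Let $w$ be a $2$-cycle in the fiber of $M_1\times M_2$ over $(s_1,s_2)\in S\setminus\Phi$, and put $m_i=m_i(s_i)$.
\begin{enumerate}
\item If $m_1$ or $m_2$ is transcendental, then $\theta(w)=0$.
\item If both are algebraic, then $\theta(w)=c\,\varepsilon(m_1,m_2)$ with $c\in\Qbar$. If $w$ is the graph of a finite morphism $E_{m_1}\times E_{m_2}\to E\times E$ defined over $\Qbar$, then $c\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $w$ as a correspondence from $A=E_{m_1}\times E_{m_2}$ to $E\times E$. Let $\omega_i$ be the form $dx/y$ on the $i$-th factor of $A$. Let $e_i$ be the endomorphism of $A$ that replaces the $i$-th coordinate by $0$, and consider the idempotent $\Pi=(1-e_1^*)(1-e_2^*)$ on $H(A)$. The divisor $h_i$ restricts to $[\sigma_i(s_i)]-[0]$ on $E_{m_i}$. Hence
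$$\theta(w)=\langle\sigma,\psi\rangle,\qquad\text{where }\sigma=(\sigma_1(s_1),\sigma_2(s_2)),\quad\psi=\Pi w^*\eta.$$

The sheaf $\Omega^2_{A/\Qbar}$ has a natural filtration with graded pieces
$$\Omega^2_{\bb C/\Qbar}\otimes\mc O_A,\qquad\Omega^1_{\bb C/\Qbar}\otimes\Omega^1_{A/\bb C},\qquad\Omega^2_{A/\bb C}.$$
The idempotent $\Pi$ kills the global sections of the first two, because each of $1,\omega_1,\omega_2$ is fixed by $e_1^*$ or by $e_2^*$. So $\Pi H(A)$ injects into $H^0(A,\Omega^2_{A/\bb C})$. Write the image of $\psi$ as $c\,\omega_1\wedge\omega_2$ with $c\in\bb C$. If $c=0$, then $\psi=0$ and $\theta(w)=0$.

Suppose $c\ne0$. Then $\omega_1\wedge\omega_2$ lifts to $H(A)$, so it is killed by the connecting map
$$H^0(A,\Omega^2_{A/\bb C})\to\Omega^1_{\bb C/\Qbar}\otimes H^1(A,\Omega^1_{A/\bb C}).$$
Up to sign its image is $\kappa_1\omega_2-\kappa_2\omega_1$, where $\kappa_i\in\Omega^1_{\bb C/\Qbar}\otimes H^1(E_{m_i},\mc O)$ is the Kodaira--Spencer image of $\omega_i$. The two terms lie in different K\"unneth components, so $\kappa_1=\kappa_2=0$. The family $E_m$ is not isotrivial, so its Kodaira--Spencer class is nonzero when $m$ is transcendental. This proves (1).

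Now suppose that $m_1,m_2\in\Qbar$. Then $\omega_1\wedge\omega_2$ is defined over $\Qbar$, and it is a closed element of $\Pi H(A)$. By the injectivity above, $\psi=c\,\omega_1\wedge\omega_2$ in $H(A)$. Since $\psi$ is closed, $dc=0$, that is, $c\in\Qbar$. Evaluating at $\sigma$ gives $\theta(w)=c\,d\tau_1\wedge d\tau_2/(s_1s_2)$, and $s_i^2=\tau_i^3+\tau_i+m_i$. Finally, if $w$ is the graph of a finite morphism, then $w^*\eta$ is nonzero as a relative form, so $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix the stratification. By Lemma \ref{whitney} it has $S\subseteq X^5$ and $\Gamma\subseteq X^6$.

We first construct the cycles. For $i=1,2$ let $g_i:X\setminus S\to M_i$ be the projection. For each component $T$ of each $X^a\setminus S$, and each $e\ge0$, consider the closure in $M_i$ of the locus over which $g_i|_T$ has $e$-dimensional fibers. It has dimension at most $\dim T-e$. Let $\mc T_i$ be the finite set consisting of the components of these closures, together with the image of $C$ in $M_i$.

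There are infinitely many $m\in\Qbar$ for which there is an isogeny $\varphi:E_m\to E$ over $\Qbar$. Given such an $m$, choose $s_i$ with $m_i(s_i)=m$. For all but finitely many $m$ the following hold.
\begin{itemize}
\item The fiber $E_m\times E$ of $M_i$ over $s_i$ contains no member of $\mc T_i$.
\item The curves $\{s_1\}\times\PP^1$ and $\PP^1\times\{s_2\}$ of $S$ are not contained in $X^6$ and do not meet $X^7$.
\end{itemize}
Fix such an $m$. The graphs of the maps $\varphi+u$, for $u\in E$, are the fibers of a morphism $E_m\times E\to E$. So we can choose $u_i\in E(\Qbar)$ such that the graph $z_i\subset M_i$ of $\varphi+u_i$ meets each member of $\mc T_i$ in codimension at least two in that member. Then $z_i$ misses the image of $C$, and
\begin{equation}\label{generic}
\dim\big(g_i^{-1}(z_i)\cap X^a\big)\le\dim X^a-2\le5-a\qquad(1\le a\le7).
\end{equation}

The map $\mu$ is an isomorphism near $z_1\times M_2$ and near $M_1\times z_2$. Let $\wt\alpha$, $\wt\beta$, $\wt\gamma$ be the restrictions of the $\PP^1$-bundle $\wt X$ to $z_1\times M_2$, $M_1\times z_2$, $z_1\times z_2$. Let $\alpha$, $\beta$, $\gamma$ be their images in $X$. Then $\alpha\setminus S=g_1^{-1}(z_1)$ and $\alpha\cap S=\{s_1\}\times\PP^1$. For a $5$-cycle, perversity $\ol p$ bounds the dimensions of the intersections with $X^1,\dots,X^7$ by
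$$4,\ 3,\ 2,\ 1,\ 1,\ 0,\ -1.$$
These bounds hold for $\alpha$ by \eqref{generic} and the choice of $m$. In the same way $\beta$ has perversity $\ol p$, and hence perversity $\ol q$. The varieties $\wt\alpha$ and $\wt\beta$ meet transversally along $\wt\gamma$. The only point of $\alpha\cap\beta\cap S$ is $(s_1,s_2)$, which lies on $\gamma$. This proves (1).

We have $\mu_*\iota^*[\wt\gamma]=[z_1\times z_2]$. By Lemma \ref{fiber}, $\Theta(\gamma)$ is a nonzero $\Qbar$-multiple of $\varepsilon(m,m)$.

Now let $\xi$ be a $3$-cycle of perversity $\ol p+\ol q$. Then $|\xi|\cap X^5$ is finite and $|\xi|\cap X^6$ is empty. So $|\xi|\cap S$ is a finite subset of $S\setminus\Gamma$, and $\mu_*\iota^*\wt\xi$ is represented by a sum of $2$-cycles in the fibers over this set. At each of its points $m_1\ne m_2$. By Lemma \ref{fiber}, $\Theta(\xi)$ lies in the $\Qbar$-span of the elements $\varepsilon(m_1,m_2)$ with $m_1\ne m_2$. This span does not contain $\varepsilon(m,m)$, which proves (2).
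\end{proof}

\section{Further questions}\label{sec:further}

\textbf{Coarser stratifications.} The strata of Theorem \ref{main} are images of boundary strata in a finite tree of log smooth alterations. Over $\bb C$, does the product already exist for every Whitney stratification? Our argument does not decide this.

\medskip
\textbf{Integral coefficients.} Suppose $X$ has a resolution $\pi$ in characteristic $\ell>0$. The class $\pi_*(\wt\alpha\cdot\wt\beta)\in A_*(X)$ is then integral. Theorem \ref{main} shows that it respects the equivalences up to $\ell$-power torsion. We do not know whether such torsion can occur for arbitrarily fine stratifications.

\medskip
\textbf{Higher degrees.} The groups $A_{r,\ol p}(X)$ are the lowest homology groups of cycle complexes defined in \cite{FR}. Theorem \ref{counter} rules out a product on these complexes that adds perversities and extends the intersection of cycles. A product with values in motivic Borel--Moore homology may still exist. To construct it by our method, one would need a version of Theorem \ref{vanishing} with compatible null-homotopies.

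\end{document}
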